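\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\title{Higher Fourier interpolation at every subcritical density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $l>2$ be any real number and $\lambda=2\cos(\pi/l)$. For all $d\geq1$ and $k\geq0$, we recover a radial function $f$ on $\R^d$ from the $k$-th derivatives of $f$ and $\hat f$ in $u=|x|^2$ along an arithmetic progression of step $2/\lambda$. We assume only that $f$ and $\hat f$ are $O(u^ce^{-\pi\sin(\pi/l)u})$, and we find the exact range of $c$. Talebizadeh Sardari proved such a formula for $d=2$, integers $l\equiv2$ mod $4$, and averages of Gaussians with a strictly larger decay rate.

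We then treat arbitrary real nodes with bounded multiplicities, in Hilbert spaces with the critical decay rate. Up to moving finitely many nodes, the complete interpolating systems are exactly the separated ones that satisfy a Muckenhoupt condition.
\end{abstract}
\maketitle

\section{Introduction}
Let $f$ be a radial function on $\R^d$ with Fourier transform
\[
\hat f(y)=\int_{\R^d}f(x)e^{-2\pi i\langle x,y\rangle}dx.
\]
We regard radial functions as functions of $u=|x|^2$. The notation $f(u)$ and $f^{(k)}(u)$, as well as all nodes and densities, refers to this variable. For $\Im\tau>0$ the Gaussian $e_\tau(u)=e^{i\pi\tau u}$ has transform $(i/\tau)^{d/2}e_{-1/\tau}$.

Radchenko and Viazovska \cite{RV} reconstructed an even Schwartz function from the values of $f$ and $\hat f$ at $u=0,1,2,\dots$. Cohn, Kumar, Miller, Radchenko and Viazovska \cite{CKMRV} used values and first derivatives at even integers in dimensions $8$ and $24$. They also asked for formulas with higher derivatives and with other nodes.

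Talebizadeh Sardari \cite[Theorem 1.4]{Sar} found such formulas at nodes of density less than $1$. He takes $d=2$, an integer $l\geq6$ with $l\equiv 2$ mod $4$, and $f=\int e_\tau\,d\mu(\tau)$, where $\mu$ has compact support in the lens
\[
L=\{\tau:\ \Im\tau>\sin(\pi/l),\ \Im(-1/\tau)>\sin(\pi/l)\}.
\]
He recovers $f$ from $f^{(k)}$ and $\hat f^{(k)}$ at the points $n/\cos(\pi/l)$, and shows that the constant $\sin(\pi/l)$ cannot be lowered. His proof uses modular forms for the Hecke group with parameter $\lambda=2\cos(\pi/l)$, which is discrete only when $l$ is an integer.

Later, Radchenko and Stoller \cite{RS} treated the Hecke groups with $\lambda>2$. Kulikov, Nazarov and Sodin \cite{KNS} showed that $1$ is the threshold density for uniqueness in the Schwartz class on the line, and obtained interpolation formulas above it. The closest later result is due to Lysen \cite[Section 3]{Lys}. For functions on the line with $|f|,|\hat f|\ll e^{-\pi ax^2}$ and regularly distributed simple nodes, he proved uniqueness above the density $\sqrt{1-a^2}$ and non-uniqueness below it. His theorem does not cover the threshold density and gives no reconstruction formula.

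We work exactly at this threshold, for every $0<a<1$. We first remove the arithmetic hypothesis from the formula of \cite{Sar} and find its precise range of validity. We then classify the systems of nodes that give such a formula.

\subsection{Interpolation with higher derivatives}
Fix integers $d\geq1$, $k\geq0$ and a real number $l>2$. Put
\[
\theta=\frac\pi l,\quad a=\sin\theta,\quad b=\cos\theta,\quad\lambda=2b,\quad p=\frac l2,\quad\nu=\frac d2+2k,\quad\kappa=\frac{\nu(1-p)}2 .
\]
The corners of $L$ are $w_1=-b+ia$ and $w_2=b+ia$. For $\eps=\pm1$ let $f^\eps=f+\eps\hat f$, so that $f=(f^++f^-)/2$. For $\alpha\in\R$ define
\begin{equation}\label{beta}
u_n=\frac{2(n+\alpha)}\lambda\quad(n\geq0),\qquad\beta=l\alpha+\kappa+\frac{l(1+\eps)}4 .
\end{equation}
We call $\alpha$ \emph{resonant} if $\beta+n+jl=0$ for some integers $n,j\geq0$. The resonant values form a discrete set, and there are none with $\beta>0$.

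\begin{theorem}\label{formula}
Suppose that $\alpha$ is not resonant. There are radial Schwartz functions $h_n$ with $\hat h_n=\eps h_n$ and $h_n^{(k)}(u_m)=\delta_{mn}$ such that
\begin{equation}\label{mainform}
f^\eps(u)=\sum_{n\geq0}h_n(u)\,(f^\eps)^{(k)}(u_n)
\end{equation}
for every radial Schwartz function $f$ on $\R^d$ which satisfies
\[
|f^\eps(u)|\ll(1+u)^ce^{-\pi au}\quad(u\geq0)\qquad\text{for some }c<l-\beta .
\]
The series converges absolutely and uniformly for $u\geq 0$. For $c=l-\beta$ there is a nonzero $\eps$-eigenfunction which obeys this bound and whose $k$-th derivative vanishes at every $u_n$.
\end{theorem}

The hypothesis makes $f^\eps$ entire in $u$, so negative nodes are allowed. When $\beta>0$ we have
\[
h_n(u)=\frac1\lambda\int_{w_1}^{w_2}\phi_n(z)\frac{e^{i\pi zu}}{(i\pi z)^k}\,dz ,
\]
where $\phi_n$ is given in Section~\ref{basis} in terms of a Schwarz triangle function. The formula of \cite{Sar} corresponds to $d=2$, $l\equiv2$ mod $4$, and the least integer $\alpha$ with $\beta>0$.

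For example, take $d=2$, $l=6$ and $k=0$. For $\eps=+1$ we have $\alpha=0$, and the exact range is $c<4$. For $\eps=-1$ we have $\alpha=1$, and it is $c<1$. In the second case the counterexample at the endpoint is $(1-\pi u)e^{-\pi u/2}\sin(\sqrt3\pi u/2)$.

\subsection{Obstructions on an arithmetic progression}
For $s\in\R$, let $\HH^s=\HH^s(\R^d)$ be the Hilbert space of radial functions with
\[
\|f\|^2=\int_{\R^d}\bigl(|f|^2+|\hat f|^2\bigr)e^{2\pi a|x|^2}(1+|x|^2)^{2s-d/2}dx<\infty .
\]
Let $\HH^{s,\eps}$ be the subspace on which $\hat f=\eps f$. Given a family of nodes, $\ell^2_s$ denotes the $\ell^2$ space in which a coordinate attached to the node $u$ has weight $e^{2\pi au}(1+|u|)^{2s-1}$.

\begin{theorem}\label{iso}
The map $R_\alpha f=(f^{(k)}(u_n))_{n\geq0}$ is an isomorphism from $\HH^{s,\eps}$ onto $\ell^2_s$ if and only if $\beta-l<s<\beta$ and $\alpha$ is not resonant.
\end{theorem}

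In this range the normalized $h_n$ form a Riesz basis. By contrast, the Radchenko--Viazovska functions do not form a Riesz basis of the even Fourier symmetric Sobolev space \cite{BBRSS}.

\subsection{Interpolation with arbitrary nodes}
A \emph{node set} is an infinite, locally finite subset of $\R$ that is bounded below, with bounded multiplicities $m(u)\geq1$. It is \emph{separated} if the distances between its distinct points are bounded below by a positive constant. For two node sets $\Lambda_+$ and $\Lambda_-$ put
\[
Rf=\Bigl(\bigl(f^{(k+j)}(u)\bigr)_{u\in\Lambda_+,\,0\leq j<m(u)},\ \bigl(\hat f^{(k+j)}(u)\bigr)_{u\in\Lambda_-,\,0\leq j<m(u)}\Bigr).
\]
The pair is \emph{complete interpolating} if $R:\HH^s\to\ell_s^2$ is an isomorphism. The preimages of the unit vectors then give an interpolation formula for all of $\HH^s$, with no relations among the data.

We attach to the pair a single canonical product,
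\[
\Pi(\zeta)=\prod_{u\in\Lambda_+}\Bigl(1-\frac\zeta{\max(u,1)^p}\Bigr)^{m(u)}\prod_{u\in\Lambda_-}\Bigl(1+\frac\zeta{\max(u,1)^p}\Bigr)^{m(u)},
\]
which converges for separated sets because $p>1$. Put $\rho(t)=(1+|t|)^{1-1/p}$ and $\gamma=(s-\kappa)/p-1/2$, and define
\begin{equation}\label{weight}
v(t)=|\Pi(t+i\rho(t))|^2(1+t^2)^{\gamma}\exp\Bigl(-\frac{2\pi b^2}a|t|^{1/p}\Bigr),\qquad t\in\R .
\end{equation}
Recall that $v\in A_2$ means $\int_Iv\cdot\int_Iv^{-1}\ll|I|^2$ for all intervals $I$.

\begin{theorem}\label{class}
The map $R:\HH^s\to\ell_s^2$ is bounded and Fredholm of index $j$ if and only if $\Lambda_+$ and $\Lambda_-$ are separated and $(1+|t|)^{2j}v(t)\in A_2$. The pair can be made complete interpolating by moving finitely many nodes, counted with multiplicity, if and only if both sets are separated and $v\in A_2$.
\end{theorem}

The words ``by moving finitely many nodes'' cannot be dropped. A resonant progression satisfies $v\in A_2$ for suitable $s$, by the next corollary, but it is not complete interpolating, by Theorem~\ref{iso}.

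Call a separated node set \emph{regular with constant $c$} if its counting function, with multiplicity, equals $bu+c+\psi(u)$, where $\psi$ and $\int_0^u\psi$ are bounded for $u\geq0$. Every periodic set of density $b$, restricted to a half-line, is regular.

\begin{corollary}\label{regular}
Let $\Lambda_\pm$ be regular with constants $c_\pm$, and put $\chi=c_++c_-+(s-\kappa)/p$. Then $R$ is Fredholm if and only if $\chi\notin\Z$, and its index is $-\lfloor\chi\rfloor$. This applies to the derivatives of all orders $k,\dots,k+m-1$ at the points $2m(n+\alpha)/\lambda$, $n\geq0$, with $c_\pm=m(\frac12-\alpha)$.
\end{corollary}

Above the threshold density, no nodes need to be moved.

\begin{corollary}\label{dense}
Let $\Lambda_\pm$ be separated. Suppose that for some $b'>b$ and $C$, each of them has at least $b'T-C$ nodes, with multiplicity, in every interval of length $T$ in $[0,\infty)$. Then there is a linear interpolation formula that recovers $f$ from $Rf$ for every radial $f$ with $|f|,|\hat f|\ll e^{-\pi au}$.
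\end{corollary}

We also extend \cite[Theorem 1.7]{Sar}, which concerns double zeros on the hexagonal lattice, to all orders and all possible Gaussian decay rates.

\begin{corollary}\label{hex}
Let $m\geq1$ and $a'<1$. There are infinitely many linearly independent radial functions on $\R^2$ with $|f|,|\hat f|\ll e^{-\pi a'|x|^2}$ such that $f$ and $\hat f$ vanish to order $m$ on the hexagonal lattice of covolume $1$.
\end{corollary}

Hardy's uncertainty principle excludes $a'=1$. We do not treat the limit $l=\infty$, that is, the full Schwartz class. For general nodes at the threshold we compute the index of $R$ but not its kernel.

\subsection{Method of the proof}
Our first observation is that the group need not be discrete. A triangle with angles $\pi/2$, $\pi/l$, $0$ exists for every real $l>2$. Functions built from its Riemann map continue without ambiguity to the half-plane $\Im\tau>a$, and the formula uses nothing below that line. The forms are built as in Hecke's theory \cite{BK}. The contour integrals and their kernel follow \cite{RV,Sar}, which rest on \cite{DIT}. The resulting decomposition of functions on $L$ is analogous to Leont'ev's decomposition of functions on a polygon into periodic ones \cite{Leo}.

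The second idea is to glue $f$ to $\hat f$. By stationary phase, $f$ on the ray $\arg u=\pm\theta$ agrees asymptotically with $\hat f$ on the ray $\arg u=\mp\theta$, up to an explicit factor. The maps $\zeta=\pm u^p$ open two copies of the sector $|\arg u|<\theta$ into half-planes. After a small correction, the pair $(f,\hat f)$ becomes one entire function of order less than $1$. For such functions we adapt Lyubarskii and Seip's proof \cite{LS1} of Pavlov's theorem \cite{Pav}; see \cite{LS2} for the general theory of weighted Paley--Wiener spaces.

Each half of the argument completes the other. The gluing supplies the norm estimates for Theorem~\ref{iso}, and Theorem~\ref{iso} computes the index of the gluing.

Implied constants may depend on the parameters and on the nodes, but not on $f$.

\section{Radial functions with Gaussian decay}
We use a standard form of the Phragm\'en--Lindel\"of principle \cite{Gar,Lev}. Let $g$ be holomorphic in the upper half-plane, continuous up to $\R$, of order less than $1$, and square integrable on $\R$. Then $g$ lies in the Hardy space $H^2$, and so
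\begin{equation}\label{hardy}
|g(x+iy)|\ll\|g\|_{L^2(\R)}\,y^{-1/2},\qquad\int_\R\sup_{y>0}|g(x+iy)|^2dx\ll\|g\|^2_{L^2(\R)} .
\end{equation}

\begin{lemma}\label{growth}
Every $f\in\HH^s$ is entire in $u$, and the following estimates hold.
\begin{enumerate}
\item[(a)] $|f(re^{i\varphi})|\ll\|f\|(1+r)^Ce^{\pi r\sin^2(\varphi/2)/a}$ for some $C$ and all $r,\varphi$.
\item[(b)] For fixed $\varphi_0<2\theta$ and $|u|\geq1$, $|\arg u|\leq\varphi_0$,
\[
|f(u)|\ll\|f\|\,|u|^{1/2-s}(1+|\Im u|)^{-1/2}e^{\pi(b|\Im u|-a\Re u)}.
\]
\item[(c)] $\int_1^\infty\sup_{|u-r|\leq1}|f(u)|^2e^{2\pi ar}r^{2s-1}dr\ll\|f\|^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fourier inversion extends $f$ to $\CC^d$, where it is an entire function of $x_1^2+\dots+x_d^2$. Evaluating at $(\sqrt u,0,\dots,0)$ and applying Cauchy--Schwarz gives (a). For real $x$, the same formula gives
\[
e^{-\pi a|x|^2}\bigl|f(e^{2i\theta}|x|^2)\bigr|\leq\int_{\R^d}\bigl|\hat f(|y|^2)\bigr|e^{\pi a|y|^2}e^{-\pi a|x+y|^2}dy .
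\]
Convolution with a Gaussian is bounded on polynomially weighted $L^2$ spaces. The map $u=\zeta^{1/p}$ takes the upper half-plane to the sector $0<\arg u<2\theta$. Hence
\[
g(\zeta)=f(u)e^{-i\pi w_1u}(1-i\zeta)^{s/p-1/2}
\]
satisfies $\|g\|_{L^2(\R)}\ll\|f\|$. Its order is at most $1/p<1$, so \eqref{hardy} applies.

For $0<\arg u\leq\varphi_0$ we have $\Im\zeta\asymp|u|^{p-1}\Im u$. The first inequality in \eqref{hardy} therefore gives (b) there, with $|\Im u|$ in place of $1+|\Im u|$. The lower sector follows by conjugation, and the mean value inequality gives the bound near the real axis.

Far from the origin, the half-strip $0<\Im u<3$, $\Re u>0$ maps into a region $0<y\ll\rho(x)$, where $\zeta=x+iy$, and $|d\zeta/du|\asymp\rho(x)$. The area integral of $|f|^2e^{2\pi a\Re u}|u|^{2s-1}$ over this part of the half-strip is thus
\[
\ll\iint_{0<y\ll\rho(x)}|g(x+iy)|^2\frac{dx\,dy}{\rho(x)}\ll\|f\|^2 .
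\]
The same holds below the axis. Together with (a) and the mean value inequality, this proves (c).
\end{proof}

By Cauchy's estimates, $\HH^s$ consists of Schwartz functions, $R$ is bounded for separated nodes, and $R_\alpha$ is norm continuous in $\alpha$. By Montel's theorem, restriction to a bounded set is compact for the supremum norm.

\begin{lemma}\label{deriv}
The operator $D=d/du$ is an isomorphism $\HH^s(\R^d)\to\HH^s(\R^{d+4})$ that intertwines the two Fourier transforms.
\end{lemma}
\begin{proof}
On Gaussians the intertwining is the identity $i\pi\tau(i/\tau)^{d/2+2}=(-i\pi/\tau)(i/\tau)^{d/2}$. It extends to all radial Schwartz functions, in which Gaussians span a dense subspace \cite[Lemma 2.2]{CKMRV}. The operator $D$ is bounded by Lemma~\ref{growth}. Its inverse $f\mapsto-\int_u^\infty f$ is bounded because $a>0$.
\end{proof}

Replacing $(f,d,k)$ by $(f^{(k)},d+4k,0)$ does not change $\nu$, and $D^{-1}$ preserves the bound $(1+u)^ce^{-\pi au}$. \emph{We therefore assume from now on that $k=0$ and $\nu=d/2$.}

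\begin{lemma}\label{density}
The Gaussians $e_\tau$ with $\tau\in L$ span a dense subspace of $\HH^s$.
\end{lemma}
\begin{proof}
The Hermite semigroup $M_t$ commutes with the Fourier transform and has Mehler's kernel
\[
(\sinh t)^{-d/2}\exp\bigl(-\pi(|x|^2+|y|^2)\coth t+2\pi\langle x,y\rangle/\sinh t\bigr).
\]
Completing the square, we find
\[
e^{\pi a_t|x|^2}M_tf(x)=\bigl(K_t*(e^{\pi a|\cdot|^2}f)\bigr)\Bigl(\frac x{\cosh t+a\sinh t}\Bigr),\qquad a_t=\frac{a+\tanh t}{1+a\tanh t}\in(a,1),
\]
where $K_t=(\sinh t)^{-d/2}e^{-\pi(\coth t+a)|x|^2}$ is an approximate identity as $t\to0$. Thus $M_tf\to f$ in $\HH^s$, and $M_tf$ lies in the space defined with $a_t$ in place of $a$.

The exponential factor in Lemma~\ref{growth}(b) is $|e_\tau(u)|$ for a corner $\tau$ of $L$. For $2\theta\leq|\varphi|\leq\pi$, the factor in (a) is $|e_\tau(u)|$ for $\tau=i(1-e^{-i\varphi})/(2a)\in\overline L$. Apply this with $a_t$. The indicator of $M_tf$ is then at most $\max_{\tau\in L_t}\Re(i\pi\tau e^{i\varphi})$, where $L_t$, the closed lens for $a_t$, is a compact convex subset of $L$. By P\'olya's theorem on the Borel transform \cite[Lecture 9]{Lev}, $M_tf=\oint B(\tau)e_\tau\,d\tau$ along a contour in $L$ surrounding $L_t$, with $B$ continuous. This integral converges in $\HH^s$.
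\end{proof}

The next lemma is what allows us to glue $f$ to $\hat f$.

\begin{lemma}\label{corner}
For $f\in\HH^s$ and $r\geq1$,
\[
\hat f(re^{\mp i\theta})e^{\mp i\pi r}=e^{\pm2i\kappa\theta}f(re^{\pm i\theta})e^{\pm i\pi r}+O\bigl(\|f\|r^{-s-1}\bigr).
\]
\end{lemma}
\begin{proof}
By conjugation it suffices to take the upper signs. Let $\|f\|=1$. For $c>0$ the transform of $f(c|x|^2)$ is $c^{-\nu}\hat f(|y|^2/c)$. By Lemma~\ref{growth}(b) this continues analytically to $|\arg c|<\theta$, and it holds for $c=e^{i\theta}$ in the sense of tempered distributions.

Put $A(x)=f(e^{i\theta}|x|^2)e^{i\pi|x|^2}$. The function $f(u)e^{-i\pi w_1u}$ is $O((1+|u|)^{-s})$ in a sector around $\arg u=\theta$. By Cauchy's estimates, the derivatives of $A$ of order $j$ are $O_j((1+|x|)^{-2s-j})$. Since $A$ is even, completing the square gives the oscillatory integral
\[
\hat f(e^{-i\theta}|y|^2)e^{-i\pi|y|^2}=e^{i\nu\theta}\int_{\R^d}e^{-i\pi|x|^2}A(x+y)\,dx .
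\]
Write $A(x+y)=A(y)+\langle\nabla A(y),x\rangle+B_y(x)$. The first term contributes $e^{i\nu(\theta-\pi/2)}A(y)=e^{2i\kappa\theta}A(y)$, and the second contributes $0$.

The function $B_y$ and each of its $x$-derivatives are $O((1+|y|)^{-2s-2}(1+|x|)^C)$, with $C$ independent of the order of the derivative. Integrate by parts using the operator $(1+|x|^2)^{-1}(1+\frac i{2\pi}\langle x,\nabla\rangle)$, which fixes $e^{-i\pi|x|^2}$. Each step gains a factor $(1+|x|)^{-1}$. Hence the third term contributes $O((1+|y|)^{-2s-2})$.
\end{proof}

\section{Interpolation basis}\label{basis}
\subsection{The triangle function}
Let $\Gamma_0$ be the open arc of the unit circle from $w_1$ to $w_2$ through $i$. Let $\Gamma_\omega$ be the circular arc with the same endpoints that makes the angle $|\omega|$ with $\Gamma_0$, below it for $\omega>0$ and above it for $\omega<0$. The map $Sz=-1/z$ exchanges $\Gamma_\omega$ and $\Gamma_{-\omega}$. The chord from $w_1$ to $w_2$ is $\Gamma_{\omega_0}$, where $\omega_0=\pi/2-\theta$.

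For $0\leq\omega\leq\omega_0$, and for slightly larger $\omega$, let $\UU_\omega$ be the open region above the chain of arcs $\overline{\Gamma}_\omega+n\lambda$, $n\in\Z$. Let $V$ be the region between $\Gamma_\omega$ and $\Gamma_{-\omega}$ for a fixed small $\omega>0$. Write $q^c=e^{2\pi icz/\lambda}$.

The triangle $\{0<\Re z<b,\ |z|>1\}$ in the upper half-plane has angles $\pi/2$, $\theta$, $0$ at $i$, $w_2$, $\infty$. Map it conformally onto a half-plane bounded by $\R$ by a function $J$ with $J(w_2)=0$, $J(i)>0$ and $J(\infty)=\infty$. Reflection in the vertical sides extends $J$ to a $\lambda$-periodic function on $\UU_0$, which maps $\UU_0/\lambda\Z$ conformally onto $\CC\setminus[0,J(i)]$. We scale it so that $J=q^{-1}+O(1)$.

Reflection in $\Gamma_0$ extends $J$ to $V$. For $z,\tau\in V$ we have $J(z)=J(\tau)$ exactly when $z\in\{\tau,S\tau\}$. The coordinate $\xi=(z-w_2)/(z-\bar w_2)$ straightens both sides at $w_2$. Hence $J$ is a holomorphic function of $\xi^l$ near $w_2$, with a simple zero at $\xi^l=0$. By periodicity the analogous statement holds at $w_1$.

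The functions $J$, $J_1=J-J(i)$ and $\dot J=-\frac\lambda{2\pi i}J'$ have no zeros in the simply connected region $\UU_0$. We normalize their $c$-th powers to be $q^{-c}(1+O(q))$, and define
\[
\Theta=\dot J\,J^{-1/2}J_1^{-1/2},\qquad\phi_0=\Theta^{1-\nu/2}J^\alpha(J_1/J)^{(1-\eps)/4},\qquad g_0=\dot J/\phi_0 .
\]
On $V$ the function $J_1^{1/2}$ is holomorphic and changes sign under $S$. Both $J_1^{1/2}$ and $\dot J$ have a simple zero at $i$ and no other zero there. So $\Theta$ has no zeros in $V$, and $\Theta(Sz)=(z/i)^2\Theta(z)$. Evaluating at $z=i$ shows that this relation passes to all powers of $\Theta$. Thus $\phi_0$ and $g_0$ are holomorphic on $\UU_0\cup V$, and on $V$
\begin{equation}\label{modular}
\phi_0(Sz)=\eps(z/i)^{2-\nu}\phi_0(z),\qquad g_0(Sz)=-\eps(z/i)^\nu g_0(z).
\end{equation}
At infinity, $\phi_0=q^{-\alpha}(1+O(q))$ and $g_0=q^{\alpha-1}(1+O(q))$. At the corners $\Theta$ has order $p-1$, so \eqref{beta} gives
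\begin{equation}\label{orders}
|\phi_0(z)|\asymp|z-w_j|^{\beta-1},\qquad|g_0(z)|\asymp|z-w_j|^{l-\beta}.
\end{equation}

\subsection{The basis functions}
Let $P_n$ be the monic polynomial of degree $n$ for which
\[
\phi_n:=\phi_0P_n(J)=q^{-n-\alpha}+O(q^{1-\alpha}).
\]
Its coefficients are polynomials in $\alpha$. For $\beta>0$ put
\[
h_n(u)=h_{n,\alpha}(u)=\frac1\lambda\int_{\Gamma_0}\phi_n(z)e^{i\pi zu}dz .
\]

\begin{proposition}\label{hn}
The functions $h_n$ continue analytically in $\alpha$ to all non-resonant values. They satisfy $\hat h_n=\eps h_n$, $h_n(u_m)=\delta_{mn}$ for $m,n\geq0$, and
\[
|h_n(u)|\ll_n(1+u)^{-\beta}e^{-\pi au}\qquad(u\geq0).
\]
\end{proposition}
\begin{proof}
Allow $\alpha$ to be complex, and suppose first that $\Re\beta>0$. Take the Fourier transform under the integral and substitute $z\mapsto Sz$, which reverses $\Gamma_0$. By \eqref{modular} we get $\hat h_n=\eps h_n$.

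At $u=u_m$ the integrand $\phi_nq^{m+\alpha}$ is periodic. Deform $\Gamma_0$ into two vertical segments and a high horizontal one. The vertical parts cancel, and the horizontal part gives the constant term $\delta_{mn}$.

Near $w_2$, parametrize $\Gamma_0$ by $t=|\xi|$, and do likewise near $w_1$. Then $\phi_n\,dz=t^{\beta-1}\Psi(t,t^l)\,dt$, where $\Psi$ is holomorphic in a fixed bidisc and entire in $\alpha$. Write $\Psi(t,t')e^{i\pi z(t)u}=\sum c_{mj}t^mt'^j$. For small $\delta$, the integral over $0<t<\delta$ equals
\[
\sum_{m,j\geq0}c_{mj}\frac{\delta^{\beta+m+jl}}{\beta+m+jl}.
\]
This gives the continuation, jointly holomorphic in $\alpha$ and $u$.

For $u\geq0$ take $\delta=\delta_0/(1+u)$ with $\delta_0$ small. Cauchy's estimates give $|c_{mj}|\ll e^{-\pi au}(2\delta)^{-m}(2\delta^l)^{-j}$, so the sum is $O(\delta^{\Re\beta}e^{-\pi au})$. On the rest of each half of the arc, $\Im z\geq a+ct$ with $c>0$. That part contributes
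\[
\ll e^{-\pi au}\int_\delta^1t^{\Re\beta-1}e^{-\pi ctu}dt\ll(1+u)^{-\Re\beta}e^{-\pi au}.
\]
These bounds are locally uniform in non-resonant $\alpha$. Hence the two identities persist under continuation.
\end{proof}

\subsection{Eigenfunctions supported at the corners}
Let $L_n$ be the Laguerre polynomials with generating function $\sum L_n(x)t^n=(1-t)^{-\nu}e^{-xt/(1-t)}$. Then
\[
\sum_{n\geq 0}L_n(2\pi au)e_{w_j}(u)\,t^n=(1-t)^{-\nu}e_{\tau_j(t)}(u),\qquad\tau_j(t)=\frac{w_j-\bar w_jt}{1-t}.
\]
We have $S\tau_1(t)=\tau_2(e^{2i\theta}t)$ and $(i/\tau_1(t))^\nu(1-t)^{-\nu}=e^{2i\kappa\theta}(1-e^{2i\theta}t)^{-\nu}$. So the Fourier transform, which is an involution, sends $L_n(2\pi au)e_{w_1}$ to $e^{2i\theta(n+\kappa)}L_n(2\pi au)e_{w_2}$. Put
\[
r_n(u)=L_n(2\pi au)e^{-\pi au}\sin\pi(bu-\alpha)=\frac{L_n(2\pi au)}{2i}\bigl(e^{-i\pi\alpha}e_{w_2}-e^{i\pi\alpha}e_{w_1}\bigr).
\]
Then $\hat r_n=\eps r_n$ exactly when $e^{2i\theta(n+\kappa)+2\pi i\alpha}=-\eps$. Terms with different $n$ do not interact, so we obtain the following.

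\begin{lemma}\label{laguerre}
Each $r_n$ vanishes at every $u_m$. A finite linear combination of the $r_n$ is an $\eps$-eigenfunction if and only if $n+\beta\in l\Z$ for every $n$ that occurs in it.
\end{lemma}

\section{Modular integral without a discrete group}
In this section $\alpha$ is any real number. Fix $u\geq0$ and a positive integer $N>2l-\beta$, and put
\[
Q(z)=(z-w_1)^N(z-w_2)^Ne^{i\pi zu},\qquad
F(\tau)=\frac1\lambda\int_{\Gamma_0}\frac{\phi_0(z)g_0(\tau)}{J(\tau)-J(z)}Q(z)\,dz\quad(\tau\in\UU_0).
\]
The polynomial factor in $Q$ makes the integral converge for every $\alpha$. We have $F(\tau+\lambda)=e^{2\pi i\alpha}F(\tau)$ and $F=O(q^\alpha)$ at infinity. Hence $F(\tau)=\sum_{n\geq0}c_ne^{i\pi\tau u_n}$ for large $\Im\tau$. Write $(F|S)(\tau)=(i/\tau)^\nu F(S\tau)$.

\begin{proposition}\label{modint}
The function $F$ continues analytically to $\Im\tau>a$, and
\begin{equation}\label{period}
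F+\eps F|S=Q+\eps Q|S\qquad\text{on }L .
\end{equation}
Moreover, $|c_n|\ll_u(1+n)^{\beta-l-1}e^{\pi au_n}$.
\end{proposition}
\begin{proof}
\emph{The bound at the corners.} Near either end of $\Gamma_0$ substitute $x=J(z)$. Then $F/g_0$ becomes a Cauchy integral in $J(\tau)$ with density proportional to $\phi_0Q/J'$. This density is $O(t^{\beta-l+N})$, and its $x$-derivative is $O(t^{\beta-2l+N})$. It is therefore Lipschitz and vanishes at $x=0$, so its Cauchy integral is bounded near $0$. By \eqref{orders},
\begin{equation}\label{Fbound}
F(\tau)=O(|\tau-w_j|^{l-\beta})\qquad(\tau\to w_j)
\end{equation}
within $\UU_0$.

\emph{Crossing $\Gamma_0$.} Take $\omega>0$ with $\Gamma_\omega\subset V$, and let $F_*$ be the same integral over $\Gamma_\omega$. It is holomorphic between $\Gamma_\omega$ and $\Gamma_{-\omega}$, and $F_*|S=-\eps F_*$ by \eqref{modular}. Let $\tau$ lie between $\Gamma_0$ and $\Gamma_{-\omega}$. The only pole between the two contours is $z=S\tau$. Since $\phi_0g_0=\dot J$, its residue, including the factor $1/\lambda$, is
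\[
\frac1{2\pi i}\frac{g_0(\tau)}{g_0(S\tau)}Q(S\tau)=-\frac\eps{2\pi i}(Q|S)(\tau).
\]
The contour $\Gamma_0-\Gamma_\omega$ is clockwise, so $F=F_*+\eps Q|S$. This continues $F$ across $\Gamma_0$ and proves \eqref{period} near $\Gamma_0$.

\emph{Moving down.} Fix a small $\delta\in(0,2\theta)$. Suppose that $F$ has been continued to $\UU_\omega$ with the bound \eqref{Fbound}, where $0\leq\omega\leq\omega_0$. Let $\omega<\omega_1\leq\min(\omega+2\theta,\omega_0+\delta)$. We claim that $\Gamma_{-\omega'}\subset\UU_\omega$ for $0<\omega'<\omega_1$.

The part of $\Im z>a$ outside $\UU_\omega$ consists of the caps under the arcs $\Gamma_\omega+n\lambda$. The cap with $n=0$ lies in the closed unit disc, which $\Gamma_{-\omega'}$ avoids. By convexity, the caps with $n\geq1$ lie in the sector $0\leq\arg(z-w_2)\leq\omega_0-\omega$. On the other hand, on $\Gamma_{-\omega'}$ we have
\[
\arg(z-w_2)>\frac\pi2+\theta-\omega'>\omega_0-\omega .
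\]
The caps with $n\leq-1$ are excluded by symmetry. This proves the claim.

It follows that $Q+\eps Q|S-\eps F|S$ is holomorphic between $\Gamma_0$ and $\Gamma_{\omega_1}$. It agrees with $F$ near $\Gamma_0$, and it satisfies \eqref{Fbound} because $S$ exchanges $w_1$ and $w_2$. The translates of this crescent lie in disjoint vertical strips, so quasi-periodicity extends $F$ to $\UU_{\omega_1}$. After finitely many steps we reach the half-plane $\UU_{\omega_0}$, and one more step reaches $\UU_{\omega_0+\delta}$. The identity theorem gives \eqref{period}.

\emph{The coefficients.} For large $n$, compute $c_n=\frac1\lambda\int F(\tau)e^{-i\pi\tau u_n}d\tau$ from $w_1+i/n$ to $w_2+i/n$. Use the path made of $\Gamma_{\omega_0+\delta/2}$ and two arcs of radius $1/n$ about the corners. On $\Gamma_{\omega_0+\delta/2}$ we have $\Im\tau\leq a-ct$, where $t$ is the distance to the nearer corner. Thus
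\[
|c_n|\ll e^{\pi au_n}\Bigl(n^{\beta-l-1}+\int_{1/n}^\infty t^{l-\beta}e^{-\pi ctu_n}dt\Bigr)\ll n^{\beta-l-1}e^{\pi au_n}.\qedhere
\]
\end{proof}

\begin{proposition}\label{inj}
If $\alpha$ is not resonant and $s>\beta-l$, then $R_\alpha$ is injective on $\HH^{s,\eps}$.
\end{proposition}
\begin{proof}
Let $\mathcal D=(\frac D{i\pi}-w_1)^N(\frac D{i\pi}-w_2)^N$. Equation \eqref{period} says that
\[
\mathcal Df(u)=\sum_{n\geq0}c_nf(u_n)
\]
for $f=e_\tau^\eps$ with $\tau\in L$. Since $s>\beta-l$, the bound on $c_n$ makes the right side continuous on $\HH^{s,\eps}$. The left side is continuous by Lemma~\ref{growth}. By Lemma~\ref{density} the identity holds on all of $\HH^{s,\eps}$.

If $R_\alpha f=0$, then $\mathcal Df=0$, since $u$ was arbitrary. So $f=Ae_{w_1}+Be_{w_2}$ with polynomials $A$ and $B$. Vanishing at every $u_m$ forces $A=-e^{2\pi i\alpha}B$, and so $f$ is a combination of the $r_n$. Each $n$ that occurs satisfies $n+\beta\in l\Z$ by Lemma~\ref{laguerre}, and $n<-s$ because $f\in\HH^s$. Then $n+\beta<\beta-s<l$, so $n+\beta\in\{0,-l,-2l,\dots\}$. This is a resonance. Hence $f=0$.
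\end{proof}

\section{A space of entire functions}
For $\Im\zeta\geq0$ put
\[
W(\zeta)=(1-i\zeta)^{-\gamma}\exp\bigl(\pi\cot\theta\,(-i\zeta)^{1/p}\bigr),\qquad\Omega(\zeta)=\Omega(\bar\zeta)=|W(\zeta)| .
\]
The weight \eqref{weight} is $v(t)=|\Pi(t+i\rho(t))|^2/\Omega(t)^2$. For fixed $C$ and $|\zeta-t|\leq C\rho(t)$, we have $\Omega(\zeta)\asymp\Omega(t)$ and $\rho(\Re\zeta)\asymp\rho(t)$.

Let $\PP$ be the space of entire functions $G$ of order less than $1$ with $\|G\|=\|G/\Omega\|_{L^2(\R)}<\infty$. Apply \eqref{hardy} to $G/W$ and to its analogue in the lower half-plane. As in Lemma~\ref{growth}, we obtain $|G|\ll\|G\|\,\Omega$ on $\CC$, so $\PP$ is a Hilbert space, and
\begin{equation}\label{max}
\int_\R\sup_{|\zeta-t|\leq C\rho(t)}|G(\zeta)|^2\frac{dt}{\Omega(t)^2}\ll_C\|G\|^2 .
\end{equation}

\subsection{Canonical products}
\begin{lemma}\label{product}
If $\Lambda_\pm$ are regular with constants $c_\pm$, then
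\[
|\Pi(\zeta)|\asymp|\zeta|^{c_++c_-+\gamma}\,\Omega(\zeta)\qquad\text{for }|\Im\zeta|\geq\rho(\Re\zeta).
\]
\end{lemma}
\begin{proof}
We may assume that all nodes are at least $1$ and that $\Im\zeta>0$. Write the counting function of $\Lambda_+$ as $n(u)=bu+c_+1_{u\geq1}+\psi(u)$. The contribution of $\Lambda_+$ to $\log|\Pi(\zeta)|$ is $\int_0^\infty n(u)K(u)\,du$, where
\[
K(u)=-\frac{d}{du}\log|1-\zeta u^{-p}|=\frac pu\Re\frac\zeta{\zeta-u^p}.
\]
The term $bu$ contributes
\[
b\int_0^\infty\log|1-\zeta u^{-p}|\,du=\frac{\pi b}{\sin(\pi/p)}\Re(-\zeta)^{1/p}=\frac\pi{2a}\Re(-\zeta)^{1/p}.
\]
The constant term contributes $c_+\log|\zeta|+O(1)$.

Put $r=|\zeta|^{1/p}$. For $u\in[r/2,2r]$ we have $|\zeta-u^p|\gg r^{p-1}(1+|u-r|)$, and so $|K'(u)|\ll(1+|u-r|)^{-2}$. Elsewhere $|K'(u)|\ll u^{-2}$. Integration by parts on $[1,\infty)$ shows that $\psi$ contributes $O(1)$ there. On $(0,1)$ the product $\psi K$ is bounded.

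Add the corresponding formula for $\Lambda_-$, and use $(-\zeta)^{1/p}+\zeta^{1/p}=2b(-i\zeta)^{1/p}$.
\end{proof}

The progression \eqref{beta} is regular with constant $\frac12-\alpha$. Take $\Lambda_+=\Lambda_-$ to be this progression with $1-2\alpha=-\gamma$, and move finitely many nodes so that all are distinct and at least $3$. Call the resulting product $E$. By Lemma~\ref{product},
\begin{equation}\label{E}
|E(\zeta)|\asymp\Omega(\zeta)\ \text{ for }|\Im\zeta|\geq\rho(\Re\zeta),\qquad|E|\ll\Omega\ \text{ on }\CC .
\end{equation}
The second bound holds because $|E(x+iy)|$ increases with $|y|$.

\subsection{The Muckenhoupt condition}
Let $Z\subset\R\setminus\{0\}$ be an infinite set with bounded multiplicities $m(z)$. Suppose that for some $0<c\leq1/8$ the discs $D_z=\{|\zeta-z|<c\rho(z)\}$ have disjoint doubles. Put $\Pi(\zeta)=\prod_z(1-\zeta/z)^{m(z)}$, define $v$ by \eqref{weight}, and set
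\[
R_ZG=\bigl(\rho(z)^{j+1/2}G^{(j)}(z)/\Omega(z)\bigr)_{z\in Z,\ 0\leq j<m(z)}.
\]
By \eqref{max}, the map $R_Z:\PP\to\ell^2$ is bounded.

We use the theorem of Hunt, Muckenhoupt and Wheeden \cite{HMW}: if $v\in A_2$, then the maximal function $M$ and the maximal truncated Hilbert transform $H_*$ are bounded on $L^2(v)$.

\begin{proposition}\label{model}
The operator $R_Z$ is Fredholm of index $j$ if and only if $(1+|t|)^{2j}v\in A_2$. When $j=0$, it is then an isomorphism.
\end{proposition}
\begin{proof}
\emph{A local estimate.} Fix $C$ and $t$, and remove from $\Pi$ the boundedly many factors with $|z-t|\leq2C\rho(t)$. By separation, the logarithm of the remaining product has second derivative $O(\rho(t)^{-2})$ on the disc $|\zeta-t|\leq C\rho(t)$. Its first derivative at $t$ is real. So on this disc, outside $\bigcup D_z$,
\begin{equation}\label{local}
\log\frac{|\Pi(\zeta)|}{\Omega(t)v(t)^{1/2}}=\sigma(t)\frac{\Re\zeta-t}{\rho(t)}+O_C(1),\qquad\sigma(t)=\rho(t)\Re\frac{\Pi'}\Pi(t+i\rho(t)).
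\end{equation}
In the same way, $\sigma(t')=\sigma(t)+O_C(1)$ for $|t'-t|\leq C\rho(t)$. Averaging \eqref{local} over $\partial D_z$ gives
\begin{equation}\label{top}
\rho(z)^{m(z)}|\Pi^{(m(z))}(z)|\asymp\Omega(z)v(z)^{1/2}.
\end{equation}
Suppose that $\sigma$ is bounded. Then $v$ varies by bounded factors at the scale $\rho$. Near the real axis we have $|\Pi|\asymp\Omega v^{1/2}$ outside the discs. Inside $D_z$ the same holds with the additional factor $|(\zeta-z)/\rho(z)|^{m(z)}$.

\emph{If $v\in A_2$, then $R_Z$ is an isomorphism.} The $A_2$ condition on $[t-\rho(t),t+\rho(t)]$ and \eqref{local} show that $\sigma$ is bounded.

Suppose that $R_ZG=0$. Then $H=G/\Pi$ is entire of order less than $1$. We have $|H(t)|\ll v(t)^{-1/2}\|G\|$ on $\R$, using the maximum principle in the discs $D_z$. The weight $v^{-1}$ is doubling and varies slowly, so it grows at most polynomially. Hence $H$ is a polynomial. By \eqref{max}, $\int|H(t+i\rho(t))|^2v\,dt<\infty$, while $\int v=\infty$. So $H=0$.

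Now let $y=(y_z)$ be finitely supported data, and let $T_z$ be the Taylor polynomial at $z$ prescribed by $y_z$. Write the principal part of $T_z/\Pi$ at $z$ as
\[
B_z(\zeta)=\sum_{j=1}^{m(z)}c_{z,j}\Bigl(\frac{\rho(z)}{\zeta-z}\Bigr)^j .
\]
Cauchy's formula on $\partial D_z$ gives $|c_{z,j}|\ll|y_z|(\rho(z)v(z))^{-1/2}$. The entire function $G=\Pi\sum_zB_z$ has the data $y$.

Define $\varphi=c_{z,1}$ and $\psi=\max_j|c_{z,j}|$ on $D_z\cap\R$, and let both vanish elsewhere. Their norms in $L^2(v)$ are $O(\|y\|)$. Fix a real $t$. The boundedly many nodes with $|z-t|\leq\rho(t)$ contribute $O(\Omega v^{1/2}M\psi)(t)$ to $G(t)$. For every other node,
\[
B_z(t)=\frac1{2c}\int_{D_z\cap\R}\frac{\varphi(x)}{t-x}\,dx+O\Bigl(\int_{D_z\cap\R}\frac{\psi(x)\rho(x)}{(t-x)^2}\,dx\Bigr).
\]
Here $|t-x|\geq\rho(t)/2$ and $\rho(x)\leq\rho(t)+|t-x|^{1-1/p}$. So the error terms sum to $O(M\psi(t))$, and
\[
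|G|/\Omega\ll v^{1/2}(H_*\varphi+M\psi)\qquad\text{on }\R .
\]
Therefore $\|G\|\ll\|y\|$, and $R_Z$ is onto.

\emph{If $R_Z$ is an isomorphism, then $v\in A_2$.} We first show that $Z$ has no large gaps. Let $x$ be a zero of $E$ and $G=E/(\zeta-x)$. By \eqref{E} and \eqref{max}, $G\in\PP$ and $\|G\|^2\gg1/\rho(x)$. If $Z$ has no point within $K\rho(x)$ of $x$, where $K\geq1$, then
\[
\|R_ZG\|^2\ll\sum_{z\in Z}\frac{\rho(z)}{|z-x|^2}\ll\frac1{K\rho(x)}.
\]
Thus $K$ is bounded, and every real $t$ lies within $O(\rho(t))$ of $Z$.

Fix $z\in Z$, and let $G$ be a function whose only nonzero sample is the top derivative at $z$. Then $G=H\Pi/(\zeta-z)$, with $H$ entire of order less than $1$. If $H(\zeta_0)=0$, then $G(\zeta)(\zeta-z)/(\zeta-\zeta_0)$ is a nonzero element of the kernel. So $H$ has no zeros and is constant.

Hence $\Pi/(\zeta-z)\in\PP$, and \eqref{top} shows that its squared norm is $O(v(z)/\rho(z))$. By \eqref{max} we get $v(t)\ll v(z)$ for $|t-z|\leq\rho(z)$. By \eqref{local}, $\sigma$ is bounded on $Z$, and therefore on $\R$. Applying \eqref{max} and \eqref{top} to a finite sum $\Pi\sum c_z/(\zeta-z)$ gives
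\begin{equation}\label{hilbert}
\int_\R\Bigl|\sum_z\frac{c_z}{t+i\rho(t)-z}\Bigr|^2v(t)\,dt\ll\sum_z|c_z|^2\frac{v(z)}{\rho(z)} .
\end{equation}

Let $I$ be an interval, let $I'=I+2|I|$, and fix a large $K$. If $|I|\leq K\max_{I\cup I'}\rho$, then $v$ is comparable to a constant on $I$, and there is nothing to prove. Otherwise take a bounded $\varphi\geq0$ supported on $I$. Let $c_z$ be its integral over the set of points whose nearest node is $z$; this set has length $\asymp\rho(z)$. For $t\in I'$, the terms of the sum on the left of \eqref{hilbert} have real parts of one sign and of size $\asymp c_z/|I|$. Hence
\[
\Bigl(\frac1{|I|}\int_I\varphi\Bigr)^2\int_{I'}v\ll\int_I\varphi^2v .
\]
The same holds with $I$ and $I'$ exchanged, and there $\varphi=1_{I'}$ gives $\int_Iv\ll\int_{I'}v$. Now $\varphi=v^{-1}1_I$ gives the $A_2$ condition.

\emph{The index.} Adding one node lowers the index by $1$ and multiplies $v$ by a factor $\asymp(1+|t|)^2$. It therefore remains to show that a Fredholm $R_Z$ of index $0$ is injective. Suppose that $0\neq\Pi H\in\PP$, with $H$ entire. For $z\in Z$, the functions $\Pi H/(\zeta-z)^n$ with $0<n-\operatorname{ord}_zH\leq m(z)$ lie in $\PP$, and their samples span all data supported at $z$. So the range is dense. It is also closed, and the index is then positive, a contradiction.
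\end{proof}

\section{Proofs of the main results}
\subsection{Gluing a function to its Fourier transform}
For $f\in\HH^s$ put $G_f=0$ on $|\zeta|<1$. For $|\zeta|>1$ put
\[
G_f(\zeta)=\begin{cases}u^\kappa e^{\pi u/a}f(u),&u=\zeta^{1/p},\quad\Re\zeta>0,\\ u^\kappa e^{\pi u/a}\hat f(u),&u=(-\zeta)^{1/p},\quad\Re\zeta<0.\end{cases}
\]
Since $1/a-a=b^2/a$, the definition of $\gamma$ gives
\begin{equation}\label{match}
\rho(t)^{1/2}|G_f(t)|/\Omega(t)\asymp u^{s-1/2}e^{\pi au}|f(u)|\qquad(t=u^p>1).
\end{equation}
The same holds for $\hat f$ at $-t$. Note also that $dt\asymp\rho(t)\,du$.

\begin{proposition}\label{glue}
There is a bounded operator $\Phi:\HH^s\to\PP$, with closed range and finite-dimensional kernel, such that
\begin{equation}\label{error}
|\Phi f(\zeta)-G_f(\zeta)|\ll\|f\|\,\Omega(\zeta)|\zeta|^{-1/2-1/l}\qquad(|\zeta|\geq2,\ |\Im\zeta|\leq|\Re\zeta|).
\end{equation}
\end{proposition}
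\begin{proof}
The function $G_f$ is holomorphic off the set $\Sigma$ made of the unit circle and the rays $\pm i[1,\infty)$. At $\zeta=\pm ir^p$, its limits from the right and from the left are
\[
r^\kappa e^{\pi r\cot\theta}e^{\pm i\kappa\theta}e^{\pm i\pi r}f(re^{\pm i\theta})\qquad\text{and}\qquad r^\kappa e^{\pi r\cot\theta}e^{\mp i\kappa\theta}e^{\mp i\pi r}\hat f(re^{\mp i\theta}).
\]
By Lemma~\ref{corner} they differ by $O(\|f\|r^{\kappa-s-1}e^{\pi r\cot\theta})$. By \eqref{E}, $|E(\zeta)|\asymp|\zeta|^{1/2}r^{\kappa-s}e^{\pi r\cot\theta}$ at these points, and $E$ has no zeros on the unit circle. So the jump of $G_f/E$ across $\Sigma$ is piecewise analytic and $O(\|f\||\zeta|^{-1/2-1/p})$.

Let $C_f$ be the Cauchy integral over $\Sigma$ with this same jump, and define
\[
\Phi f=G_f-E\,C_f .
\]
The jumps cancel. The singularities at $\pm i$ are at worst logarithmic, hence removable. So $\Phi f$ is entire.

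Cauchy--Schwarz gives $|C_f(\zeta)|\ll\|f\|\operatorname{dist}(\zeta,\Sigma)^{-1/2}$. By the mean value inequality, $\Phi f$ has order at most $1/p$ and is $O(\|f\|)$ on $|\zeta|\leq2$. In the region of \eqref{error},
\[
|C_f(\zeta)|\ll\|f\|\int_1^\infty\frac{t^{-1/2-1/p}}{t+|\zeta|}\,dt\ll\|f\||\zeta|^{-1/2-1/l},
\]
because $1/l<\min(1/p,1/2)$. This proves \eqref{error}. With \eqref{match}, it shows that $\Phi$ is bounded.

The same two estimates give, for $T\geq2$,
\[
\int_T^\infty\bigl(|f|^2+|\hat f|^2\bigr)e^{2\pi au}u^{2s-1}du\ll\|\Phi f\|^2+T^{-1}\|f\|^2 .
\]
For a large fixed $T$ we deduce $\|f\|\ll\|\Phi f\|+\sup_{[0,T]}(|f|+|\hat f|)$. The last term is compact, so $\Phi$ has closed range and finite-dimensional kernel.
\end{proof}

Let $\Lambda_\pm$ be separated node sets. Moving finitely many nodes changes $R$ by an operator of finite rank and changes $v$ by bounded factors. For questions of closed range and index we may thus assume that all nodes are at least $3$. Put
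\[
Z=\{u^p:u\in\Lambda_+\}\cup\{-u^p:u\in\Lambda_-\},
\]
with the same multiplicities. This set satisfies the hypotheses of Proposition~\ref{model}.

By the chain rule and \eqref{match}, the normalized derivatives of $G_f$ at $\pm u^p$ are obtained from the weighted derivatives of $f$ or $\hat f$ at $u$ by a triangular matrix. These matrices and their inverses are uniformly bounded, so they define an isomorphism $B:\ell_s^2\to\ell^2$. By \eqref{error} and Cauchy's estimates, the normalized derivatives of $\Phi f-G_f$ at $z$ are $O(\|f\|\rho(z)^{1/2}|z|^{-1/2-1/l})$. These bounds are square summable over $Z$. Therefore
\begin{equation}\label{intertwine}
R_Z\Phi-BR\quad\text{is compact.}
\end{equation}

\subsection{Arithmetic progressions}
\begin{proof}[Proof of Theorem~\ref{iso}]
Suppose that $\alpha$ is not resonant and $\beta-l<s<\beta$. Then $R_\alpha$ is injective by Proposition~\ref{inj}. Its range is dense, because $h_n\in\HH^{s,\eps}$ by Proposition~\ref{hn}.

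Take $\Lambda_+=\Lambda_-=\{u_n\}$. By Lemma~\ref{product}, $v\asymp(1+|t|)^{2\chi-1}$, where
\begin{equation}\label{chi}
\chi=1-2\alpha+\frac{s-\kappa}p=\frac{3+\eps}2+\frac{s-\beta}p .
\end{equation}
The weight $(1+|t|)^c$ is in $A_2$ exactly when $|c|<1$. If $s\neq\beta-p$, then $\chi\notin\Z$, and $R_Z$ is Fredholm by Proposition~\ref{model}. By Proposition~\ref{glue} and \eqref{intertwine}, $R$ has closed range and finite-dimensional kernel. So does its restriction to the closed subspace $\HH^{s,\eps}$. Hence $R_\alpha$ is an isomorphism.

The inverse is $y\mapsto\sum y_nh_n$ on finitely supported sequences, and this does not depend on $s$. It is bounded for values of $s$ on both sides of $\beta-p$. By interpolation of weighted $L^2$ spaces \cite{SW}, it is bounded for $s=\beta-p$. So $R_\alpha$ is an isomorphism there too.

We turn to the converse. Suppose that $s\leq\beta-l$ or $s\geq\beta$. Invertibility of $R_\alpha$ is an open condition on $\alpha$. We may therefore assume that the inequality is strict and that $\alpha\pm1$ are not resonant. If $s<\beta-l$, then $h_{0,\alpha-1}$ is a nonzero element of the kernel. If $s>\beta$, then a preimage of $(1,0,0,\dots)$ would be a nonzero element of the kernel of $R_{\alpha+1}$, contrary to Proposition~\ref{inj}.

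Finally, suppose that $s<\beta$ and $\beta+n+jl=0$ with $n,j\geq0$. Then $n\leq-\beta<-s$, so $r_n\in\HH^s$. By Lemma~\ref{laguerre}, $r_n$ lies in the kernel of $R_\alpha$ on $\HH^{s,\eps}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{formula}]
Choose $s$ with $\beta-l<s<\min(\beta,-c)$. Then $f^\eps\in\HH^{s,\eps}$. By Theorem~\ref{iso}, the series \eqref{mainform} converges unconditionally to $f^\eps$ in $\HH^s$. This implies absolute and uniform convergence.

For the endpoint, take $h_{0,\alpha-1}$ if $\alpha-1$ is not resonant. Otherwise $l-\beta=n+jl$ with $n,j\geq0$, and we take $r_n$.
\end{proof}

\subsection{Arbitrary nodes}
\begin{proof}[Proof of Theorem~\ref{class}]
We first compute the index of $\Phi$. Given $s$, choose $\alpha$ non-resonant for both signs, with $0<\chi<1$ in \eqref{chi}. Then $\beta-l<s<\beta$ for both signs. For $\Lambda_\pm=\{u_n\}$, Theorem~\ref{iso} shows that $R$ is an isomorphism, and Proposition~\ref{model} shows that $R_Z$ is one. By \eqref{intertwine}, $\Phi$ is Fredholm of index $0$.

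The operator $\Phi$ does not depend on the nodes. For any separated pair, \eqref{intertwine} now shows that $R$ is Fredholm exactly when $R_Z$ is, with the same index. Proposition~\ref{model} gives the stated criterion.

Next we show that separation is necessary. By Lemma~\ref{growth}, the functional $f\mapsto u^{s-1/2}e^{\pi au}f(u)$ is a Lipschitz function of $u\geq1$. If the gaps of $\Lambda_+$ or $\Lambda_-$ are not bounded below, take differences of unit coordinate vectors at nearby nodes. They form a weakly null sequence of norm $\sqrt2$ on which $R^*$ tends to $0$. This is impossible for a Fredholm operator.

Moving finitely many nodes preserves the index, so the conditions in the last assertion are necessary. Conversely, suppose that the index is $0$. The annihilator of the range is finite-dimensional. So for large $T$, none of its nonzero elements vanishes at all the nodes below $T$. Delete those nodes, say $N$ of them with multiplicity. The new map is onto and has a kernel of dimension $N$. Since the elements of this kernel and their transforms are entire, we can put back $N$ simple nodes one at a time, on either side, lowering the dimension of the kernel at each step. The resulting map is injective and has index $0$.
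\end{proof}

\begin{proof}[Proof of Corollary~\ref{regular}]
By Lemma~\ref{product}, $v\asymp(1+|t|)^{2\chi-1}$. Hence $(1+|t|)^{2j}v\in A_2$ if and only if $0<\chi+j<1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{dense}]
We first select a regular subset of each node set, lowering multiplicities where needed. Choose $T$ so that $N=bT$ is a positive integer and each block $[jT,(j+1)T)$, $j\geq0$, contains at least $N+1$ nodes. We select $N-1$, $N$ or $N+1$ nodes from each block.

Let $\psi(u)$ be the number of selected nodes in $[0,u)$ minus $bu$. Put $x_j=\psi(jT)$ and $y_j=\int_0^{jT}\psi$. We are free to choose $x_{j+1}-x_j\in\{-1,0,1\}$, and
\[
|y_{j+1}-y_j-Tx_j|\leq(N+1)T .
\]
At each step move $x_j$ towards $-(N+2)\operatorname{sgn}y_j$. Then $|x_j|\leq N+2$. Once $y_j$ has kept its sign for $2N+4$ steps, $|y_j|$ decreases until that sign changes. So $y_j$ is bounded, and the selected set is regular.

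Choose $s<0$ with $\chi\notin\Z$ for the selected pair. By Corollary~\ref{regular}, the map $R$ for the original pair has closed range and finite-dimensional kernel.

We show that the kernel is zero by Jensen's formula, as in \cite{KNS,Lys}. Let $Rf=0$. The disc $|u-r|\leq ar$ lies in the sector $|\arg u|\leq\theta$. Applying Jensen's formula to $f(u)e^{\pi au}$ on this disc and using Lemma~\ref{growth}(b), we get
\[
\log|f(r)e^{\pi ar}|\leq2a(b-b')r+O(\log r).
\]
The same holds for $\hat f$. So the decay rate improves from $a$ to at least $a+a(b'-b)/\pi$. As long as the new rate is less than $1$ we repeat the argument, and the gain only increases. The rate eventually exceeds $1$, and $f=0$ by Hardy's uncertainty principle.

Thus $R$ has a bounded left inverse. Its values on the unit vectors give an interpolation formula on $\HH^s$. This space contains all the functions in question, because $s<0$.
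\end{proof}

\begin{proof}[Proof of Corollary~\ref{hex}]
A prime that is $2$ mod $3$ never divides $x^2+xy+y^2$ exactly once. As in \cite[Lemma 6.1]{Sar}, the integers of this form therefore lie in periodic sets $A$ of arbitrarily small positive density. Let $\Lambda_\pm$ consist of the points $2n/\sqrt3$ with $0\leq n\in A$, each with multiplicity $m$. Choose $A$ so that their density $b$ satisfies $b<1$ and $\sqrt{1-b^2}>a'$, and define $l$ by $b=\cos(\pi/l)$.

By Corollary~\ref{regular}, the range of $R$ has finite codimension for suitable $s$. Infinitely many $n\in A$ are not of the form $x^2+xy+y^2$. So the range contains an infinite-dimensional space of data supported at such $n$. Preimages of these data are the required functions.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BBRSS} D. Berghaus, A. Bondarenko, D. Radchenko, K. Seip and Q. Sun, \emph{The basis functions of Fourier interpolation}, arXiv:2512.18677.
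\bibitem{BK} B. C. Berndt and M. I. Knopp, \emph{Hecke's theory of modular forms and Dirichlet series}, World Scientific, 2008.
\bibitem{CKMRV} H. Cohn, A. Kumar, S. D. Miller, D. Radchenko and M. Viazovska, \emph{Universal optimality of the $E_8$ and Leech lattices and interpolation formulas}, Ann. of Math. 196 (2022), 983--1082.
\bibitem{DIT} W. Duke, \"O. Imamo\=glu and \'A. T\'oth, \emph{Rational period functions and cycle integrals}, Abh. Math. Semin. Univ. Hambg. 80 (2010), 255--264.
\bibitem{Gar} J. B. Garnett, \emph{Bounded analytic functions}, Academic Press, 1981.
\bibitem{HMW} R. Hunt, B. Muckenhoupt and R. Wheeden, \emph{Weighted norm inequalities for the conjugate function and Hilbert transform}, Trans. Amer. Math. Soc. 176 (1973), 227--251.
\bibitem{KNS} A. Kulikov, F. Nazarov and M. Sodin, \emph{Fourier uniqueness and non-uniqueness pairs}, arXiv:2306.14013.
\bibitem{Leo} A. F. Leont'ev, \emph{On the representation of an analytic function as a sum of periodic functions}, Mat. Sb. 93 (1974).
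\bibitem{Lev} B. Ya. Levin, \emph{Lectures on entire functions}, Amer. Math. Soc., 1996.
\bibitem{Lys} T. K. Lysen, \emph{Discrete Pauli pairs}, arXiv:2605.23079.
\bibitem{LS1} Yu. I. Lyubarskii and K. Seip, \emph{Complete interpolating sequences for Paley--Wiener spaces and Muckenhoupt's $(A_p)$ condition}, Rev. Mat. Iberoam. 13 (1997), 361--376.
\bibitem{LS2} Yu. I. Lyubarskii and K. Seip, \emph{Weighted Paley--Wiener spaces}, J. Amer. Math. Soc. 15 (2002), 979--1006.
\bibitem{Pav} B. S. Pavlov, \emph{Basicity of an exponential system and Muckenhoupt's condition}, Soviet Math. Dokl. 20 (1979), 655--659.
\bibitem{RS} D. Radchenko and M. Stoller, \emph{Fourier non-uniqueness sets from totally real number fields}, arXiv:2108.11828.
\bibitem{RV} D. Radchenko and M. Viazovska, \emph{Fourier interpolation on the real line}, Publ. Math. Inst. Hautes \'Etudes Sci. 129 (2019), 51--81.
\bibitem{SW} E. M. Stein and G. Weiss, \emph{Interpolation of operators with change of measures}, Trans. Amer. Math. Soc. 87 (1958), 159--172.
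\bibitem{Sar} N. Talebizadeh Sardari, \emph{Higher Fourier interpolation on the plane}, arXiv:2102.08753.
\end{thebibliography}

\end{document}
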